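\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\Tm}{T_{\max}}
\newcommand{\hC}{\widehat C}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Keller--Segel systems on metric graphs]{A Hilbert space proof of well-posedness for Keller--Segel systems on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Shemtaga, Shen and Sukhtaiev on classical solutions of parabolic-parabolic and parabolic-elliptic Keller--Segel systems on compact metric graphs. The linear estimates come from the spectral theorem in $L^2$. A rescaling of time shows that mild solutions are differentiable in time. The system then reduces to ordinary differential equations along the edges, which give the spatial regularity and the vertex conditions. The argument needs weaker hypotheses than the original one, and it also yields global existence for logistic models. Three clauses of the original statement are false as printed. We give counterexamples and prove the theorem with these clauses corrected.
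\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Overview}
Cells that move through a network of thin fibers often follow the gradient of a chemical signal. The Keller--Segel description of this motion couples a drift-diffusion equation for the cell density $u$ to a diffusion equation for the signal $v$. On a network the equations are posed on the edges of a metric graph and are linked at the vertices.

Shemtaga, Shen and Sukhtaiev \cite{SSS} established classical well-posedness of such systems for general nonlinearities of polynomial growth and initial densities in $L^p$. Their proof uses $L^p$--$L^q$ gradient bounds derived from a sum over paths for the heat kernel, interpolation spaces, an evolution operator for non-autonomous equations, a bootstrap and a comparison principle. The purpose of this paper is to obtain the result without these tools.

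\subsection{Chemotaxis models on graphs}
Let $\Gamma$ be a metric graph with finitely many vertices and finitely many edges, each edge $e$ being a copy of $[0,|e|]$. Derivatives and integrals are taken edge by edge. A hat, as in $\hC^k$ or $\hW^{k,p}$, marks a direct sum over the closed edges with no condition at the vertices, while $C(\Gb)$ consists of the functions that are continuous on the whole graph. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\Gamma)$ and put
\[
H^1:=\hW^{1,2}\cap C(\Gb),\qquad
[J]_\vartheta:=\sum_{e\text{ starts at }\vartheta}J_e(0)-\sum_{e\text{ ends at }\vartheta}J_e(|e|)
\]
for a vertex $\vartheta$ and $J\in\hC$. For $\tau\ge0$ we consider the system
\begin{equation}\label{KS}
\begin{cases}
u_t=\big(u_x-f_1(u,v)v_x\big)_x+f_2(u,v),\\
\tau v_t=v_{xx}+f_3(u,v),
\end{cases}
\end{equation}
with the Neumann--Kirchhoff conditions
\begin{equation}\label{NK}
u(t),v(t)\in C(\Gb),\qquad [u_x(t)]_\vartheta=[v_x(t)]_\vartheta=0\quad\text{for all $\vartheta$ and $t>0$}.
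\end{equation}
A \emph{classical solution} on $(0,T)$ is a pair $u,v\in\hC^{1,2}((0,T)\times\Gb)$ that satisfies \eqref{KS} and \eqref{NK}. It has the \emph{initial data} $u_0$ (and $v_0$, if $\tau>0$) if $u\in C([0,T),L^p)$ with $u(0)=u_0$ (and $v\in C([0,T),L^p)$ with $v(0)=v_0$).

\begin{hypothesis}\label{hyp}
The functions $f_1,f_2,f_3$ belong to $C^1(\R^2)$, and for some $\gamma\geq1$
\[
|\nabla f_k(a,b)|\le C(1+|a|+|b|)^\gamma,\quad k=1,2,3,\qquad f_1(0,b)=f_2(0,b)=0 .
\]
If $\tau=0$, then $f_3(a,b)=f(a)-\sigma b$ with $\sigma>0$. The exponent $p$ satisfies $4(\gamma+1)\le p<\infty$.
\end{hypothesis}

\begin{remark}
This is implied by \cite[Hypothesis 1.1]{SSS}, with the same $\gamma$. That hypothesis requires $p>8\gamma$, and it also imposes regularity and growth conditions on $f_1/a$, $f_2/a$ and $\partial_bf_1/a$.
\end{remark}

\subsection{Main results}
The first theorem is the local well-posedness result. As in \cite{SSS}, $\cX^\beta_r$ is the domain of $(1-\Delta)^\beta$ in $L^r$, where $\Delta$ is the Neumann--Kirchhoff Laplacian. H\"older continuity on an open time interval is understood locally.

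\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $u_0\in L^p$ and, if $\tau>0$, let $v_0\in H^1$. Then there is $\Tm\in(0,\infty]$ such that the following assertions hold, with $I:=(0,\Tm)$.

(1) There is a classical solution $(u,v)$ on $I$ with these initial data. Every classical solution with these data is a restriction of it.

(2) For all $r\in[1,\infty)$, $\beta\in(0,1/4)$ and $\nu\in(0,1/2]$ one has
\begin{align*}
&u\in C^\beta(I,\cX^\beta_r)\cap C^\beta(I,\hC^\nu),\\
&v\in C^{1+\beta}(I,\cX^\beta_r)\cap C^\beta(I,\hC^{2+\nu})\quad\text{if }\tau>0.
\end{align*}

(3) Let $\Tm<\infty$ and $q\ge4(\gamma+1)$, for instance $q=p$. As $t\to\Tm$, one has $\|u(t)\|_q\to\infty$ if $\tau=0$, and $\|u(t)\|_q+\|v(t)\|_{H^1}\to\infty$ if $\tau>0$.

(4) If $u_0\ge0$, then $u\ge0$. If in addition $f_3(a,0)\ge0$ for $a\ge0$, and $v_0\ge0$ when $\tau>0$, then $v\ge0$.
\end{theorem}

\begin{remark}\label{corr}
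Theorem \ref{main} gives every assertion of \cite[Theorem 1.1]{SSS}, in its arXiv version, with three corrections. Appendix \ref{app} shows that each of the printed clauses is false.
\begin{itemize}
\item[(a)] There $v_0$ is an arbitrary element of $\hW^{1,p}$, so it may jump at a vertex. In that case a solution need not exist. Our theorem covers every $v_0\in\hW^{1,p}$ without jumps. The proof of \cite[Proposition 4.5]{SSS} implicitly assumes this continuity, since it approximates $v_0$ in $\hW^{1,p}$ by elements of $\cX_p^{1/2+\beta}$.
\item[(b)] For $\tau=0$, blow-up is asserted there in $L^r$ for every $r\ge1$. This fails for $r=1$. The exponent treated in \cite[Theorem 4.1]{SSS} is $r=p$, which (3) includes.
\item[(c)] The inequality $v\ge0$ is asserted there with no sign condition on $f_3$.
\end{itemize}
\end{remark}

The same estimates give the global result \cite[Theorem 1.2]{SSS} for the data of Theorem \ref{main}. We do not decide whether jumps of $v_0$ are admissible for this particular system.

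\begin{theorem}\label{global}
Assume Hypothesis \ref{hyp} with $f_1=\chi u$, $f_2=g(u)$, $f_3=u-v$, where $\chi\in\R$ and
\[
g(a)\le k+la-ma^{1+\eps},\quad a\ge0,
\]
for some $k,l,m\ge0$ and $\eps>0$. If the data in Theorem \ref{main} are non-negative, then $u,v\ge0$ and $\Tm=\infty$. If moreover $m>0$ or $k=l=0$, then
\[
\sup_{t\ge t_0}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)<\infty
\]
for every $t_0>0$, and also for $t_0=0$ when $u_0\in L^\infty$.
\end{theorem}

We close with the related work and the origin of the ideas used below. Camilli and Corrias \cite{CC} solved the minimal model, in which $f_1=u$, $f_2=0$ and $f_3$ is linear, on networks by means of the explicit heat kernel. Closest in method is the paper of Egger and Sch\"obel-Kr\"ohn \cite{ES}, which builds on Osaki and Yagi \cite{OY}. It constructs weak solutions of the minimal model for data in $L^2\times H^1$ by energy estimates, and obtains more regularity for compatible data. Our positivity argument is theirs, with a singular weight in time. Both \cite{CC} and \cite{ES} take $v_0$ continuous at the vertices.

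The fixed point scheme is the classical one of Henry \cite{He} and Weissler \cite{We}. Obtaining time regularity from a rescaling and the implicit function theorem is the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}; see also \cite[Section 3.4]{He}. The absorption argument in Section \ref{sec:global} is standard in chemotaxis; compare \cite[Lemma 3.2]{BBTW}. Our contribution is to observe that one scale of Hilbert spaces handles the general nonlinearities, and that a single time derivative replaces the whole regularity theory in \cite{SSS}. No result of these papers is used in the proofs.

\smallskip
{\bf Outline of the paper.} Section \ref{sec:lin} contains the linear estimates. Theorems \ref{main} and \ref{global} are proved in Sections \ref{sec:local} and \ref{sec:global}. Appendix \ref{app}, on which nothing else depends, contains the counterexamples.

\section{Estimates for the heat semigroup}\label{sec:lin}

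For $J\in\hW^{1,2}$ and $\varphi\in H^1$, integration by parts gives $\int_\Gamma(J\varphi'+J'\varphi)=-\sum_\vartheta\varphi(\vartheta)[J]_\vartheta$. Testing first inside the edges and then at one vertex at a time, we find for $J,h\in L^2$ that
\begin{equation}\label{green}
\int_\Gamma J\varphi'=\int_\Gamma h\varphi\ \text{ for all }\varphi\in H^1
\quad\Longleftrightarrow\quad
J'=-h\ \text{ and }\ [J]_\vartheta=0\text{ for all }\vartheta .
\end{equation}
Hence the self-adjoint operator $A\ge1$ of the closed form $\int_\Gamma(\varphi'\psi'+\varphi\psi)$ on $H^1$ is $A=1-\Delta$.

For $s\ge0$ let $H^s$ be the domain of $A^{s/2}$, with the norm $|\varphi|_s=\|A^{s/2}\varphi\|_2$, and let $H^{-s}$ be its dual. For $s=1$ this is the space $H^1$ defined above. Put $S(t)=e^{-tA}$. By the spectral theorem, $S$ is a strongly continuous contraction semigroup on each $H^s$, and
\begin{align}
&\|t^jS^{(j)}(t)\|_{\cB(H^a,H^b)}\le Ct^{-(b-a)/2}e^{-t/2},\qquad a\le b,\ j=0,1,2,\ t>0,\label{spec}\\
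&A^{-\beta}=c_\beta\int_0^\infty t^{\beta-1}S(t)\,dt,\qquad\beta>0.\label{frac}
\end{align}
The space $\cX_r^\beta$ is the range of the operator \eqref{frac} acting on $L^r$, normed by $\|A^\beta\cdot\|_r$. Integrating $(\psi^2)'$ along each edge gives the elementary inequality
\begin{equation}\label{agmon}
\|\psi\|_\infty^2\le C\|\psi\|_2\big(\|\psi\|_2+\|\psi'\|_2\big),\qquad\psi\in\hW^{1,2}.
\end{equation}

\begin{lemma}\label{lin}
(1) One has $H^s\hookrightarrow C(\Gb)$ for $s>1/2$, and $\|\varphi'\|_4\le C|\varphi|_{4/3}$.

(2) One has $H^1\hookrightarrow\cX^\beta_r$ for $0<\beta<1/4$ and $1\le r<\infty$.

(3) The operators $S(t)$ preserve non-negativity, and $S(t)1=e^{-t}$. For $2\le q<\infty$ they form a strongly continuous contraction semigroup on $L^q$, and $\|S(t)\varphi\|_\infty\le Ct^{-1/(2q)}\|\varphi\|_q$.
\end{lemma}

\begin{proof}
(1) Let $\|\varphi\|_2=1$ and $\psi=S(t)\varphi$. We apply \eqref{agmon} to $\psi$ and to $\psi'$, and use \eqref{spec} and $\psi''=\psi-A\psi$. This gives
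\begin{equation}\label{ultra}
\|\psi\|_\infty\le Ct^{-1/4}e^{-t/2},\qquad
\|\psi'\|_4\le\|\psi'\|_2^{1/2}\|\psi'\|_\infty^{1/2}\le Ct^{-5/8}e^{-t/2}.
\end{equation}
So the integral \eqref{frac} for $A^{-\beta}\varphi$ converges in $C(\Gb)$ if $\beta>1/4$, and in $\hW^{1,4}$ if $\beta>5/8$. Take $\beta=s/2$ and $\beta=2/3$, respectively.

(2) By (1), $A^\beta$ maps $H^1$ boundedly into $H^{1-2\beta}\hookrightarrow C(\Gb)\hookrightarrow L^r$.

(3) If $\varphi\ge0$, then $w=\min(S(t)\varphi,0)$ satisfies $\frac12\frac d{dt}\|w\|_2^2=-|w|_1^2\leq0$ and $w(0)=0$. Hence $w=0$. Since $A1=1$, we have $S(t)1=e^{-t}$, and Jensen's inequality gives $|S(t)\varphi|^a\le S(t)|\varphi|^a$ for $a\ge1$. For $a=q$, integration over $\Gamma$ and the symmetry of $S(t)$ give contractivity. For $a=q/2$, \eqref{ultra} gives the $L^\infty$ bound. Strong continuity in $L^q$ holds on the dense subspace $H^1$, and hence everywhere.
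\end{proof}

\section{Local well-posedness}\label{sec:local}

\subsection{Outline of the proof of Theorem \ref{main}}
The derivative in the taxis term is moved onto a test function. The system then becomes a semilinear equation, which we solve by contraction. Next we rescale time to show that $u_t$ and $v_t$ are continuous on $\Gb$. At each fixed time, \eqref{KS} then prescribes a continuous $x$-derivative for each of the two fluxes, and \eqref{green} shows that the solution is classical.

\subsection{The integral equation}
For $(u,v)\in L^p\times H^1$ define
\[
\langle F(u,v),\varphi\rangle=\int_\Gamma f_1(u,v)v_x\varphi'+\big(f_2(u,v)+u\big)\varphi,\qquad G(u,v)=f_3(u,v)+v .
\]
By \eqref{green}, every classical solution satisfies
\begin{equation}\label{weak}
u_t+Au=F(u,v),\qquad\tau v_t+Av=G(u,v).
\end{equation}
For $\tau=0$ the second equation says that $v=V(u):=(\sigma-\Delta)^{-1}f(u)$. In both regimes we write \eqref{weak} as $U'+\cA U=N(U)$, with the following notation and spaces $Z\hookrightarrow E\hookrightarrow Y$:
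\[
\begin{array}{c|cccccc}
&U&\cA&N(U)&Z&E&Y\\ \hline
\tau=0&u&A&F(u,V(u))&H^{3/5}&L^p&H^{-4/3}\\
\tau>0&(u,v)&\operatorname{diag}(A,A/\tau)&(F,G/\tau)&H^{3/5}\times H^1&L^p\times H^1&H^{-4/3}\times H^0
\end{array}
\]
The exponents are chosen so that $\frac35>\frac12$, $\frac43>\frac54$ and $\alpha:=\frac12(\frac35+\frac43)=\frac{29}{30}<1$. The operators $K(t)=e^{-t\cA}$ form a strongly continuous contraction semigroup on $E$ and on $Z$. By \eqref{spec},
\begin{equation}\label{K}
\|t^jK^{(j)}(t)\|_{\cB(Z,Z)}\le C,\qquad\|t^jK^{(j)}(t)\|_{\cB(Y,Z)}\le Ct^{-\alpha},\qquad j=0,1,2.
\end{equation}
In particular, for $h\in C([0,T],Y)$ the convolution $(K*h)(t)=\int_0^tK(t-s)h(s)\,ds$ satisfies
\begin{equation}\label{conv}
K*h\in C([0,T],Z),\qquad\sup_{[0,T]}\|K*h\|_Z\le CT^{1-\alpha}\sup_{[0,T]}\|h\|_Y .
\end{equation}

\begin{lemma}\label{N}
The map $N:E\to Y$ is Lipschitz on bounded sets, and $N\in C^1(Z,Y)$.
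\end{lemma}

\begin{proof}
Since $(\gamma+1)/p\le1/4$, the mean value theorem and H\"older's inequality give
\begin{equation}\label{nem}
\|f_k(P)-f_k(Q)\|_4\le C(1+\|P\|_p+\|Q\|_p)^\gamma\|P-Q\|_p,\qquad P,Q\in L^p\times L^p.
\end{equation}
Since $f_k\in C^1(\R^2)$, the map $P\mapsto f_k(P)$ is also of class $C^1$ from $C(\Gb)^2$ to $C(\Gb)$. Recall that $H^{3/5}$ and $H^1$ embed in $C(\Gb)$. The only other operations in $N$ are bounded linear maps, among them $(\sigma-\Delta)^{-1}:L^2\to H^1$, and the bilinear map that sends $(a,b)$ to the functional $\varphi\mapsto\int_\Gamma ab\varphi'$. This map is bounded from $L^4\times L^2$ to $H^{-4/3}$ by Lemma \ref{lin}(1).
\end{proof}

\subsection{Mild solutions and their time derivative}
A \emph{mild solution} on $[0,T)$ is a function $U\in C([0,T),E)$ such that
\begin{equation}\label{mild}
U(t)=K(t)U_0+\int_0^tK(t-s)N(U(s))\,ds .
\end{equation}
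By the semigroup law, a mild solution can be restarted from any of its values.

\begin{proposition}\label{fix}
For every $U_0\in E$ there is a mild solution on some $[0,\Tm)$ that extends all the others. If $\Tm<\infty$, then $\|U(t)\|_E\to\infty$ as $t\to\Tm$. Moreover,
\begin{equation}\label{gain}
U-K(\cdot)U_0\in C([0,\Tm),Z).
\end{equation}
\end{proposition}

\begin{proof}
Let $\|U_0\|_E\le R$. By \eqref{conv} and Lemma \ref{N}, the right-hand side of \eqref{mild} is a contraction of the closed ball of radius $R+1$ in $C([0,T],E)$, for some $T>0$ that depends only on $R$. The same estimate shows that two mild solutions that agree at some time agree slightly longer. This gives the maximal solution. If $\|U(t_n)\|_E$ were bounded along a sequence $t_n\to\Tm<\infty$, restarting at $t_n$ would extend $U$ beyond $\Tm$. Finally, \eqref{gain} follows from \eqref{conv}.
\end{proof}

\begin{proposition}\label{time}
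The maximal mild solution belongs to $C^1(I,Z)$, where $I=(0,\Tm)$.
\end{proposition}

\begin{proof}
By \eqref{K} and \eqref{gain}, $U\in C(I,Z)$. Fix $t_*\in I$. Take $\delta>0$ with $[t_*-\delta,t_*+\delta]\subset I$, and put $t_0=t_*-\delta$ and $B=C([0,\delta],Z)$. For $\lambda\in(1/2,2)$ the rescaled solutions $U_\lambda(t)=U(t_0+\lambda t)$ form a continuous curve in $B$. Restarting \eqref{mild} at $t_0$ and changing variables, we get $U_\lambda=\Phi(\lambda,U_\lambda)$, where
\[
\Phi(\lambda,W)(t)=K(\lambda t)U(t_0)+\int_0^t\lambda K(\lambda(t-s))N(W(s))\,ds .
\]

We claim that $\Phi:(1/2,2)\times B\to B$ is of class $C^1$. By \eqref{K}, the first two $\lambda$-derivatives of $K(\lambda t)U(t_0)$ are bounded in $Z$ uniformly in $t$. Those of $\lambda K(\lambda t)$ are $O(t^{-\alpha})$ in $\cB(Y,Z)$. By Taylor's formula, these two functions of $t$ depend in a $C^1$ way on $\lambda$, as elements of $B$ and of $L^1((0,\delta),\cB(Y,Z))$, respectively. By Lemma \ref{N}, $W\mapsto N\circ W$ is $C^1$ from $B$ to $C([0,\delta],Y)$. Convolution is a bounded bilinear map, so the claim follows.

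By \eqref{conv}, for small $\delta$ we have
\[
\|D_W\Phi(1,U_1)\|_{\cB(B,B)}\le C\delta^{1-\alpha}\max_{[t_0,t_*]}\|N'(U(t))\|_{\cB(Z,Y)}<1 .
\]
By the implicit function theorem, the solutions of $W=\Phi(\lambda,W)$ near $(1,U_1)$ form the graph of a $C^1$ function of $\lambda$. The continuous curve $U_\lambda$ must coincide with this function near $\lambda=1$. Thus $\lambda\mapsto U_\lambda(\delta)=U(t_0+\lambda\delta)$ is $C^1$ near $\lambda=1$, which means that $U$ is $C^1$ near $t_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $U$ be the maximal mild solution, and put $v=V(u)$ if $\tau=0$. As in Lemma \ref{N}, the map $V$ is continuous from $L^p$ to $H^1$ and $C^1$ from $H^{3/5}$ to $H^1$. Hence in both regimes
\begin{equation}\label{reg}
u\in C([0,\Tm),L^p)\cap C^1(I,H^{3/5}),\qquad v\in C([0,\Tm),H^1)\cap C^1(I,H^1).
\end{equation}
In particular, $u,v,u_t,v_t\in C(I,C(\Gb))$.

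\smallskip\noindent{\bf Step 1. The solution is classical.}
Pairing \eqref{mild} with elements of $H^{10/3}$ and differentiating gives \eqref{weak}. Now that $f_1(u,v)$ is bounded, we have $F(u,v)\in C(I,H^{-1})$. Therefore $u=A^{-1}(F-u_t)\in C(I,H^1)$. With $J=u_x-f_1(u,v)v_x\in C(I,L^2)$, the equations \eqref{weak} read
\[
\int_\Gamma J\varphi'=\int_\Gamma(f_2-u_t)\varphi,\qquad\int_\Gamma v_x\varphi'=\int_\Gamma(f_3-\tau v_t)\varphi,\qquad\varphi\in H^1 .
\]
By \eqref{green},
\[
J_x=u_t-f_2,\qquad v_{xx}=\tau v_t-f_3,\qquad[J]_\vartheta=[v_x]_\vartheta=0 .
\]
The right-hand sides of the first two identities are continuous, so $J,v_x\in C(I,\hC^1)$. It follows that $u_x=J+f_1(u,v)v_x$ belongs to $C(I,\hC)$. Then $f_1(u,v)\in C(I,\hC^1)$, and the same identity gives $u_x\in C(I,\hC^1)$. Since $f_1(u,v)$ has a single value at each vertex,
\[
[u_x]_\vartheta=[J]_\vartheta+f_1(u(\vartheta),v(\vartheta))\,[v_x]_\vartheta=0.
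\]
Thus $(u,v)$ is a classical solution with the given initial data.

\smallskip\noindent{\bf Step 2. Uniqueness and blow-up.}
Consider any classical solution on $(0,T)$ with the given data. It satisfies \eqref{weak}, and hence Duhamel's formula starting from any time $\eps>0$. If $\tau>0$, then $G(u,v)\in C([0,T),L^2)$ by \eqref{nem}. Letting $\eps\to0$ in $L^2$, we obtain
\begin{equation}\label{v}
v(t)=S(t/\tau)v_0+\frac1\tau\int_0^tS\Big(\frac{t-s}\tau\Big)G(u(s),v(s))\,ds .
\end{equation}
By \eqref{spec} and $v_0\in H^1$, this gives $v\in C([0,T),H^1)$. So in both regimes the solution lies in $C([0,T),E)$, and letting $\eps\to0$ yields \eqref{mild}. Assertion (1) now follows from Proposition \ref{fix}.

For data in $Z$, the mild solution lies in $C([0,\Tm),Z)$ by \eqref{gain}. It is therefore a mild solution for every admissible exponent, and $\Tm$ does not depend on that exponent. We restart at a positive time and apply Proposition \ref{fix} with $q$ in place of $p$. This proves (3).

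\smallskip\noindent{\bf Step 3. H\"older regularity.}
By Step 1, $u\in C^1(I,H^0)\cap C(I,H^2)$. The inequality $|\varphi|_1^2\le|\varphi|_0|\varphi|_2$ gives $u\in C^{1/2}(I,H^1)$.

Let $\tau>0$, $S_\tau(t)=S(t/\tau)$ and $h=G(u,v)/\tau\in C^1(I,H^0)$. We restart \eqref{v} at $t_0\in I$, write the integral as $\int_0^{t-t_0}S_\tau(s)h(t-s)\,ds$, and differentiate:
\[
v_t(t)=S_\tau'(t-t_0)v(t_0)+S_\tau(t-t_0)h(t_0)+\int_{t_0}^tS_\tau(t-s)h'(s)\,ds .
\]
The first two terms are smooth in $t>t_0$ with values in $H^1$. By \eqref{spec}, we have $\|S_\tau(t)\|_{\cB(H^0,H^1)}\le Ct^{-1/2}$ and
\[
\|S_\tau(t+\eta)-S_\tau(t)\|_{\cB(H^0,H^1)}\le C\min\big(t^{-1/2},\eta t^{-3/2}\big)\le C\eta^{1/4}t^{-3/4}.
\]
Hence the $H^1$ norm of the increment of the integral over $[t,t+\eta]$ is $O(\eta^{1/4})$, locally uniformly in $t$. Thus $v_t\in C^{1/4}(I,H^1)$.

Next, $f_3(u,v)$ belongs to $C^1(I,\hC)\cap C(I,\hC^1)$. It therefore belongs to $C^{1/2}(I,\hC^{1/2})$, because $\|\psi\|_{\hC^{1/2}}^2\le C\|\psi\|_\infty\|\psi\|_{\hC^1}$. Since $H^1\hookrightarrow\hC^{1/2}$, we get $v_{xx}=\tau v_t-f_3\in C^{1/4}(I,\hC^{1/2})$. Together with \eqref{reg} and Lemma \ref{lin}(2), these inclusions prove (2).

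\smallskip\noindent{\bf Step 4. Non-negativity.}
Fix $T<\Tm$. On $(0,T]$, the norms $|v|_1$ and $\|v\|_\infty$ are bounded by \eqref{reg}. Also $\|u\|_\infty\le Ct^{-1/(2p)}$ by \eqref{gain} and Lemma \ref{lin}(3). As $\gamma/(2p)<1/8$, Hypothesis \ref{hyp} gives
\[
|f_1(u,v)|+|f_2(u,v)|\le Ct^{-1/8}|u|,\qquad|f_3(u,v)-f_3(u,0)|\le Ct^{-1/8}|v|.
\]
We test the first equation of \eqref{weak} with $w=\min(u,0)\in H^1$. By \eqref{agmon} and Young's inequality,
\[
\frac12\frac d{dt}\|w\|_2^2+|w|_1^2\le Ct^{-1/8}\|w\|_\infty|w|_1\le Ct^{-1/8}\|w\|_2^{1/2}|w|_1^{3/2}\le|w|_1^2+Ct^{-1/2}\|w\|_2^2 .
\]
If $u_0\ge0$, then $\|w(t)\|_2\to0$ as $t\to0$. Since $t^{-1/2}$ is integrable, Gronwall's inequality gives $w=0$.

Under the remaining assumptions of (4) we now have $f_3(u,0)\ge0$. Testing the second equation with $z=\min(v,0)$ gives
\[
\frac\tau2\frac d{dt}\|z\|_2^2+\|z_x\|_2^2\le\int_\Gamma\big(f_3(u,v)-f_3(u,0)\big)z .
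\]
If $\tau=0$, the right-hand side equals $-\sigma\|z\|_2^2$, so $z=0$. If $\tau>0$, it is at most $Ct^{-1/8}\|z\|_2^2$, and Gronwall's inequality again gives $z=0$. This proves (4).\qed

\section{Global solutions of the logistic model}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{global}]
By Theorem \ref{main}(4), $u,v\ge0$. Integrating the first equation and using Jensen's inequality, we see that the mass $M=\int_\Gamma u$ satisfies
\[
M'\le k|\Gamma|+lM-m|\Gamma|^{-\eps}M^{1+\eps}.
\]
Suppose that $\Tm<\infty$, or that $m>0$, or that $k=l=0$. In each case $M$ is bounded on $[0,\Tm)$.

By Lemma \ref{lin}(1) and duality, $u$ is then bounded in $H^{-3/5}$. It follows that $v$ is bounded in $H^1$ on $[0,\Tm)$. For $\tau=0$ this holds because $v=A^{-1}u$. For $\tau>0$ it follows from \eqref{v} with $G=u$ and the bound $\|S(t)\|_{\cB(H^{-3/5},H^1)}\le Ct^{-4/5}e^{-t/2}$.

Let $\widetilde F$ be the functional $F$ with $g(u)$ replaced by $k+lu$. Then
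\[
|\widetilde F|_{-4/3}\le C(1+\|u\|_4)\le C\big(1+\|u\|_\infty^{3/4}\big).
\]
Let $t_0\in I$, or let $t_0=0$ if $u_0\in L^\infty$. Since $S$ preserves non-negativity,
\[
0\le u(t)\le S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)\widetilde F(s)\,ds .
\]
The norm of $S(t)$ from $H^{-4/3}$ to $L^\infty$ is at most $Ct^{-\alpha}e^{-t/2}$, which is integrable on $(0,\infty)$. The quantity $Q(t)=\sup_{[t_0,t]}\|u\|_\infty$ is finite by \eqref{gain}, and it satisfies
\[
Q(t)\le\|u(t_0)\|_\infty+C\big(1+Q(t)^{3/4}\big)
\]
with $C$ independent of $t$. Hence $Q$ is bounded on $[t_0,\Tm)$. By Theorem \ref{main}(3) this excludes $\Tm<\infty$. It also proves the uniform bound.
\end{proof}

\appendix
\section{Counterexamples to the uncorrected statement}\label{app}

The nonlinearities below satisfy \cite[Hypothesis 1.1]{SSS}. The first example uses Kaplan's eigenfunction method \cite{Ka} at a small scale. The second uses the auxiliary function of Friedman and McLeod \cite{FM}.

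\begin{proposition}
Let $\Gamma$ consist of the edges $[-1,0]$ and $[0,1]$, joined at $0$. Let $\tau=1$, $f_1(a,b)=-b\max(a,0)^4$ and $f_2=f_3=0$. If $M$ is a large constant, then the data $u_0\equiv M$, $v_0=\operatorname{sign}x\in\hW^{1,p}$ admit no classical solution on any interval $(0,T)$.
\end{proposition}

\begin{proof}
Suppose that a solution exists. By \eqref{NK}, $u$ and $v$ are $C^1$ across $x=0$. Testing with $\min(u,0)$ shows that $u\ge0$, so $u_t=(u_x+u^4vv_x)_x$. The function $v$ solves the Neumann heat equation on $(-1,1)$. It is odd in $x$, and
\[
v_x=\frac{2}{\sqrt{4\pi t}}\sum_{n\in\mathbb Z}(-1)^ne^{-(x-2n)^2/4t}.
\]
This is twice the Dirichlet heat kernel with pole at $0$, so $v_x\ge0$.

For small $\eps$ with $2\eps^2<T$, replace $u(t,x),v(t,x)$ by $u(\eps^2t,\eps x),v(\eps^2t,\eps x)$. The equation for $u$ is unchanged. After this rescaling the term $n=0$ dominates on $[1,2]\times[-1,1]$, so $v_x\ge c$ there. Here and below $c$ denotes positive absolute constants. Consequently, for $|x|\le1$, the product $vv_x\sin(\pi x/2)$ is non-negative for all $t\in(0,2]$ and is at least $cx^2$ for $t\in[1,2]$.

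Put $y(t)=\int_{-1}^1u\cos(\pi x/2)\,dx$. Two integrations by parts produce non-negative boundary terms, so
\[
y'+\frac{\pi^2}4y\ge\frac\pi2\int_{-1}^1u^4vv_x\sin\frac{\pi x}2\,dx .
\]
By H\"older's inequality,
\[
y^4\le\Big(\int_{-1}^1|x|^{-2/3}dx\Big)^3\int_{-1}^1u^4x^2\,dx.
\]
Thus $\tilde y=e^{\pi^2t/4}y$ is non-decreasing, $\tilde y(0)\ge M$, and $\tilde y'\ge c\tilde y^4$ on $[1,2]$. Integrating over $[1,2]$ gives $3c\le\tilde y(1)^{-3}\le M^{-3}$, which is false for large $M$.
\end{proof}

\begin{proposition}
Let $\Gamma=[0,\pi]$, $\tau=0$, $f_1=0$, $f_2=u^5$, $f_3=-v$ and $u_0=3+\cos x$. Then $\Tm<\infty$, while $\|u(t)\|_1$ stays bounded.
\end{proposition}

\begin{proof}
Here $u$ is the smooth solution of $u_t=u_{xx}+u^5$ with Neumann conditions. Comparison with the solution of $y'=y^5$, $y(0)=2$, gives $u\ge2$ and $\Tm<\infty$. Let $\eps=4^{-4}$ and $P=u_x+\eps u^4\sin x$. Then $P\le0$ at $t=0$, and $P=0$ at $x=0,\pi$. A direct computation gives
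\[
P_t-P_{xx}-(5u^4-8\eps u^3\cos x)P=\eps\sin x\,\big(u^4(1+8\eps u^3\cos x-u^4)-12u^2u_x^2\big)\le0 .
\]
By the maximum principle $P\le0$, that is, $(u^{-3})_x\ge3\eps\sin x$. Hence $u^{-3}\ge3\eps(1-\cos x)$. So $u\le Cx^{-2/3}$ uniformly in $t$, and this bound is integrable.
\end{proof}

Finally, take $f_1=f_2=0$, $f_3=-u-v$ and $u_0\equiv1$, with $v_0\equiv0$ if $\tau>0$. Then $v\equiv-1$ for $\tau=0$, and $v=e^{-t/\tau}-1<0$ for $\tau>0$. This shows that a sign condition is needed in Remark \ref{corr}(c).

\end{document}
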